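\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title{Effective very ampleness for semi log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We prove that $2(K_X+\Delta)+mL$ is very ample on a projective semi log canonical pair whenever it is Cartier and $m$ exceeds a dimensional constant times the largest multiplicity of $X$. The coefficient $2$ may be lowered to any real number greater than one. This follows from a lower bound for the Seshadri constants of adjoint divisors, whose order is optimal both in $m$ and in the multiplicity.
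\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In this paper, we study when an adjoint divisor embeds a semi log canonical pair into projective space. Fujino \cite{F1} constructed quasi-log structures on these pairs and deduced the vanishing, cone, and base point free theorems for them, including an effective form of the last. Effective very ampleness is the next question, and it is much less understood.

Let $L$ be an ample divisor on a smooth projective $n$-fold $X$. Fujita \cite{Fj} conjectured that $K_X+(n+1)L$ is free and that $K_X+(n+2)L$ is very ample. For freeness, a quadratic bound is given in \cite{AS}, a linear one in \cite{Ha}, and the conjectured one in the preprint \cite{O}. For very ampleness of $K_X+mL$, we know of no bound depending only on $n$ when $n\geq 3$. The classical substitute is the theorem of Demailly and Siu that $2K_X+mL$ is very ample for $m\geq m(n)$ (see \cite{D2}, \cite{D3}, \cite{S}, and \cite{ELN}), whose proofs use the smoothness of $X$. On singular varieties, the general method has been to combine freeness with Castelnuovo--Mumford regularity (see \cite{Ko} and \cite{F3}). It requires a multiple of the canonical divisor which grows with $n$. For a recent result on stable log surfaces, see \cite{LR}.

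For a closed point $x\in X$, let $e_x(X)$ be the largest multiplicity at $x$ of an irreducible component of $X$. We put $e(X)=\max_x e_x(X)$. Our first result is as follows.

\begin{thm}\label{thm-va}
Let $(X,\Delta)$ be an $n$-dimensional projective semi log canonical pair and let $L$ be an ample Cartier divisor on $X$. Let $I\geq 2$ be an integer such that $I(K_X+\Delta)$ is Cartier. Then $I(K_X+\Delta)+mL$ is very ample for every integer
$$
m\geq 2n(I-2)+\bigl(32(n+1)^3\bigr)^n e(X).
$$
\end{thm}

We deduce it from a comparison of the numerical invariants in the ampleness criteria of Seshadri and of Nakai--Moishezon. For an ample $\mathbb R$-Cartier divisor $M$, we put
$$
\varepsilon(M;x)=\inf_{C\ni x}\frac{M\cdot C}{\mult_xC},
\qquad
\lambda(M;x)=\inf_{Z\ni x}\bigl(M^{\dim Z}\cdot Z\bigr)^{1/\dim Z}.
$$
Here $C$ runs over irreducible curves and $Z$ over positive-dimensional irreducible subvarieties. One always has $\varepsilon\leq\lambda$. Miranda's examples (see \cite[Section 5.2]{La}) show that $\lambda$ gives no lower bound for $\varepsilon$ in general. For free adjoint divisors it does.

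\begin{thm}[Main theorem]\label{thm-main}
Let $[X,\omega]$ be an $n$-dimensional projective quasi-log canonical pair. Let $M$ be an ample Cartier divisor on $X$ such that $\cO_X(M)$ is globally generated and $M-\omega$ is ample. Then, for every closed point $x$ which is not an isolated point of $X$,
$$
\varepsilon(M;x)\geq\frac{1}{4(n+1)^2}
\left(\frac{\lambda(M;x)}{e_x(X)}\right)^{1/n}.
$$
\end{thm}

By \cite[Theorem 1.2]{F1}, this applies to semi log canonical pairs. No assumption on the coefficients of $\Delta$ or on the Cartier index of $K_X+\Delta$ is needed.

\begin{thm}[Seshadri constants of adjoint divisors]\label{thm-sesh}
Let $(X,\Delta)$ be an $n$-dimensional projective semi log canonical pair and let $L$ be an ample Cartier divisor on $X$. Let $M$ be a Cartier divisor such that $M-(K_X+\Delta)-mL$ is nef for some $m\geq (n+1)^2$. Then $M$ is ample and
$$
\varepsilon(M;x)\geq\frac{1}{8(n+1)^2}\left(\frac{m}{e_x(X)}\right)^{1/n}
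$$
for every closed point $x\in X$.
\end{thm}

To pass from Seshadri constants to sections, we extend Demailly's criterion \cite{D1} to quasi-log canonical pairs. The points in it may be non-normal and may lie on any stratum.

\begin{thm}[Seshadri criterion for jets]\label{thm-crit}
Let $[X,\omega]$ be an $n$-dimensional projective quasi-log canonical pair and let $D$ be a Cartier divisor such that $N=D-\omega$ is ample. Let $x_1,\dots,x_p$ be distinct closed points and let $k_1,\dots,k_p$ be positive integers with
$$
\sum_{i=1}^p\frac{k_i+n-1}{\varepsilon(N;x_i)}<1.
$$
Then $H^0(X,\cO_X(D))\to\bigoplus_i\cO_X(D)\otimes\cO_X/\fm_{x_i}^{k_i}$ is surjective.
\end{thm}

Recall that $D$ is {\em $k$-jet ample} if this map is surjective whenever $\sum k_i=k+1$. Thus $1$-jet ampleness is very ampleness. Theorem \ref{thm-va} is a special case of the next theorem. It gives a uniform form of Fujita's very ampleness conjecture, at the cost of an arbitrarily small extra multiple of $K_X+\Delta$.

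\begin{thm}[Effective jet ampleness]\label{thm-jet}
Let $(X,\Delta)$ be an $n$-dimensional projective semi log canonical pair and let $L$ be an ample Cartier divisor on $X$. Let $0<\delta\leq 1$ and let $k\geq 0$ be an integer. Let $D$ be a Cartier divisor such that
$$
D-(1+\delta)(K_X+\Delta)-mL
$$
is nef for some
$$
m\geq e(X)\left(\frac{16(n+1)^3(k+1)}{\delta}\right)^n.
$$
Then $D$ is $k$-jet ample.
\end{thm}

\begin{cor}\label{cor-edim}
In Theorems \ref{thm-va} and \ref{thm-jet}, we may replace $e(X)$ with $(n^2+n)^{v}$, where $v$ is the largest embedding dimension of $X$ at a closed point. In particular, if $X$ has only hypersurface singularities and $2(K_X+\Delta)$ is Cartier, then $2(K_X+\Delta)+mL$ is very ample for all $m$ beyond a bound depending only on $n$.
\end{cor}

The corollary covers varieties with normal crossing points and pinch points, as well as all log canonical pairs on smooth varieties.

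The next result shows that Theorem \ref{thm-sesh} is optimal up to a factor depending only on $n$. The same holds for Theorem \ref{thm-jet} when $\delta=1$ and $k$ is large in terms of $n$.

\begin{thm}[Optimality]\label{thm-opt}
Let $n\geq 2$ and $m\geq e\geq 1$ be integers. There exist a $\mathbb Q$-factorial klt projective $n$-fold $X$, a point $x$ with $e_x(X)=e(X)=e$, an ample Cartier divisor $L$, a Cartier divisor $B$ with $B-K_X$ nef, and an irreducible curve $C\ni x$ such that
$$
\frac{(IB+mL)\cdot C}{\mult_xC}<3\cdot 2^{n-1}nI\left(\frac me\right)^{1/n}
$$
for every positive integer $I$. In particular, $2B+mL$ is not $k$-jet ample if $m\leq e\,\bigl(k/(3\cdot 2^nn)\bigr)^n$.
\end{thm}

\begin{rem}
When $X$ is smooth and $\Delta=0$, Demailly \cite{D3} proved that $2K_X+mL$ generates $k$-jets for $m\geq 2+\binom{3n+2k-1}{n}$. So in that case the order $k^n$ is known, with a better constant than ours. Bauer and Szemberg \cite{BS} gave a lower bound, depending only on $n$, for the Seshadri constants of ample adjoint divisors on smooth varieties. The new features here are the singularities, the arbitrary boundary, and the linear dependence on the multiplicity.

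We do not reach $\delta=0$, so Fujita's very ampleness conjecture itself is not proved. We also do not know whether the factor $e(X)$ is needed in Theorem \ref{thm-va}.
\end{rem}

\begin{say}[Idea of the proof]
Suppose that a curve $C$ has small degree compared with its multiplicity at $x$. We cut down the stratum containing $C$, controlling the singularities only at the generic point of $C$. We arrive at a subvariety $Z$ whose degree is small compared with its multiplicity and which carries an ideal of multiplier type. This ideal has a section of bounded degree. By a Skoda type theorem, that section behaves like an element of the conductor on a general curve section of $Z$. On the other hand, a curve whose multiplicity is much larger than that of $X$ has a large conductor. Hence the multiplicity of $Z$ is bounded, and so is its degree.

The cutting procedure is the Kawamata--Shokurov method, as used in \cite{AS} and \cite{He}. The use of uniform global generation of multiplier ideals to detect base loci goes back to Siu (see also \cite{ELMNP}). Multiplicity bounds for log canonical centers are due to Helmke \cite{He}, and multiplicity bounds by Brian\c con--Skoda type theorems appear in \cite{HW}. Those bounds are local and need mild singularities at $x$. Our $Z$ may be arbitrarily singular at $x$, and its multiplicity is bounded by a global argument.
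\end{say}

The paper is organized as follows. Section \ref{sec2} lists the known results that we use. Section \ref{sec3} introduces Nadel ideals on subvarieties. Theorem \ref{thm-main} is proved in Section \ref{sec4} and its consequences in Section \ref{sec5}. Section \ref{sec6} contains the examples of Theorem \ref{thm-opt}.

\begin{notation}
For an $\mathbb R$-divisor $A$, we write $\lceil A\rceil$ for its round-up and $\{A\}$ for its fractional part. Numerical equivalence is denoted by $\equiv$ and the length of a module by $\ell$. We abbreviate simple normal crossing to snc and quasi-log canonical to qlc. Subvarieties are closed, reduced, and irreducible. An ideal sheaf is {\em trivial} at a point if its stalk there is the whole local ring. For semi log canonical pairs and qlc pairs, we follow \cite{F1} and \cite{F2}.
\end{notation}

The ground field is $\mathbb C$, and $n\geq 1$ throughout.

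\section{Preliminaries}\label{sec2}

In this section, $[X,\omega]$ is an $n$-dimensional projective qlc pair. If $(X,\Delta)$ is a projective semi log canonical pair, then $[X,K_X+\Delta]$ is such a pair by \cite[Theorem 1.2]{F1}.

\begin{say}[Strata]\label{strata}
We use the following facts from \cite{Am} and \cite[Chapter 6]{F2}. The pair has finitely many {\em strata}, which are called qlc centers in \cite{F1}. The irreducible components of $X$ are strata. The intersection of two strata is a union of strata. Every union of strata, with its reduced structure, is seminormal. If $D$ is Cartier and $D-\omega$ is ample, then $H^i(X,\cO_X(D))=0$ for $i>0$.

For a stratum $W$, let $\cI_W\subset\cO_W$ be the ideal of the reduced union of the strata properly contained in $W$.
\end{say}

\begin{thm}[{Subadjunction, \cite[Theorem 1.1]{F4}}]\label{subadj}
Let $W$ be a stratum, let $\nu:W^\nu\to W$ be the normalization, and let $H$ be an ample $\mathbb R$-divisor on $W^\nu$. There is an effective $\mathbb R$-divisor $\Delta_W$ on $W^\nu$ such that
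$$
K_{W^\nu}+\Delta_W\sim_{\mathbb R}\nu^*(\omega|_W)+H
\quad\text{and}\quad
\nu_*\cJ(W^\nu,\Delta_W)=\cI_W,
$$
where $\cJ(W^\nu,\Delta_W)$ is the multiplier ideal.
\end{thm}

\begin{thm}[Effective freeness, \cite{Li}]\label{free}
Let $M$ be a Cartier divisor such that $N=M-\omega$ is ample. Assume that $N^{\dim Z}\cdot Z>(n(n+1)/2)^{\dim Z}$ for every positive-dimensional subvariety $Z$. Then $\cO_X(M)$ is globally generated.
\end{thm}

\begin{thm}[Colength and multiplicity, \cite{MQS}]\label{colength}
Let $S$ be the local ring of an irreducible variety at a closed point and let $\mathfrak a\subset S$ be an ideal primary to the maximal ideal. Then the colength of the integral closure of $\mathfrak a$ is at most the Hilbert--Samuel multiplicity of $\mathfrak a$.
\end{thm}

\begin{say}[Lengths of extremal rays]\label{length}
Let $(X,\Delta)$ be an $n$-dimensional projective semi log canonical pair. By \cite[Theorem 1.19]{F1}, its negative extremal rays are spanned by curves $C$ with $-(K_X+\Delta)\cdot C\leq 2n$. Hence $K_X+\Delta+2nL$ is nef for every ample Cartier divisor $L$.
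\end{say}

\begin{say}[Round-ups]\label{kv}
Let $V$ be a smooth projective variety and let $A$ be an $\mathbb R$-divisor such that $\{A\}$ has snc support. If $f:V\to Z$ is a morphism onto a projective variety and $A$ is $f$-nef and $f$-big, then
$$
R^if_*\cO_V(K_V+\lceil A\rceil)=0\quad\text{for } i>0
$$
by the Kawamata--Viehweg vanishing theorem. If $g:V'\to V$ is a log resolution of $(V,\{A\})$, then
$$
g_*\cO_{V'}(K_{V'}+\lceil g^*A\rceil)=\cO_V(K_V+\lceil A\rceil),
$$
because $(V,\lceil A\rceil-A)$ is klt.
\end{say}

The following filtration reduces some questions on $\cO_X$ to the ideals $\cI_W$.

\begin{lem}\label{filt}
Let $X_r$ be the reduced union of the strata of dimension at most $r$, with $X_{-1}=\emptyset$. For $0\leq r\leq n$, there is an exact sequence
$$
0\to\bigoplus_{\dim W=r}\cI_W\to\cO_{X_r}\to\cO_{X_{r-1}}\to 0,
$$
where $W$ runs over the $r$-dimensional strata.
\end{lem}

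\begin{proof}
By \ref{strata}, the set $W\cap X_{r-1}$ is the zero set of $\cI_W$, and two distinct $r$-dimensional strata meet only inside $X_{r-1}$. So restriction embeds the ideal of $X_{r-1}$ in $X_r$ into $\bigoplus\cI_W$. Conversely, extend a local section of $\cI_W$ by zero on the other components of $X_r$. The result is regular on the normalization of $X_r$ and constant on its fibers. It is regular on $X_r$ by seminormality.
\end{proof}

\section{Nadel ideals on subvarieties}\label{sec3}

We keep the pair $[X,\omega]$. The subvarieties in the proof of Theorem \ref{thm-main} need not be qlc, and the next definition records the structure that they retain. It is essential that the ideal lies in $\cO_Z$ itself and not only in its normalization.

\begin{defn}[Nadel ideals]
Let $Z\subset X$ be a positive-dimensional subvariety and let $D$ be a Cartier divisor on $X$. A {\em Nadel ideal for $D$ on $Z$} is a nonzero ideal $\cJ\subset\cO_Z$ together with
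\begin{itemize}
\item a surjective morphism $f:V\to Z$ from a smooth irreducible projective variety,
\item a nef and big $\mathbb R$-divisor $A$ on $V$ such that $\{A\}$ has snc support, and
\item an isomorphism $\cJ\otimes\cO_Z(D)\simeq f_*\cO_V(K_V+\lceil A\rceil)$ of $\cO_Z$-modules.
\end{itemize}
\end{defn}

We allow $\dim V>\dim Z$. By \ref{kv}, we may replace $V$ with a higher model and $A$ with its pull-back. A Nadel ideal for $D$ is also a Nadel ideal for $D+D'$ for every nef Cartier divisor $D'$.

\begin{lem}\label{start}
Let $W$ be a positive-dimensional stratum, let $D$ be a Cartier divisor such that $N=D-\omega$ is ample, and let $0<\theta<1$. Then $\cI_W$ is a Nadel ideal for $D$ on $W$, with $f$ birational and $A\equiv\theta f^*N$.
\end{lem}

\begin{proof}
Apply Theorem \ref{subadj} with $H=(1-\theta)\nu^*(N|_W)$ and take a log resolution $g:V\to W^\nu$ of $(W^\nu,\Delta_W)$. Put $f=\nu\circ g$ and $A=f^*D-g^*(K_{W^\nu}+\Delta_W)$. The required isomorphism follows from the definition of the multiplier ideal and the projection formula.
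\end{proof}

In the rest of this section, $(\cJ,f,A)$ is a Nadel ideal for $D$ on $Z$, and $r=\dim Z$.

\begin{lem}\label{gen}
Let $M$ be an ample and globally generated Cartier divisor on $X$. Then $\cJ\otimes\cO_Z(D+rM)$ is globally generated.
\end{lem}

\begin{proof}
By \ref{kv} and the Leray spectral sequence, $H^i(Z,\cJ\otimes\cO_Z(D+jM))=0$ for $i>0$ and $j\geq 0$. So the sheaf in question is $0$-regular with respect to $M$, and \cite[Theorem 1.8.5]{La} applies.
\end{proof}

The next lemma is a form of Skoda's theorem, with the usual proof (cf.~\cite[Section 9.6]{La}).

\begin{lem}\label{skoda}
Let $x\in Z$ be a closed point and assume that $\fm_x\cO_V=\cO_V(-\Sigma)$ is invertible. For integers $j\geq0$, define $\cJ_j\subset\cJ$ by
$$
\cJ_j\otimes\cO_Z(D)=f_*\cO_V(K_V+\lceil A\rceil-j\Sigma).
$$
Let $p\geq r$ and let $y_1,\dots,y_p$ be general members of a finite-dimensional vector space which generates $\fm_x\subset\cO_{Z,x}$. Then $(y_1,\dots,y_p)$ is a reduction of $\fm_x$, and
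$$
\cJ_j\subset(y_1,\dots,y_p)^{j-p+1}\cJ
$$
at $x$ for every $j\geq p$.
\end{lem}

\begin{proof}
The exceptional divisor of the blow-up of $Z$ at $x$ has dimension $r-1$. Hence the $y_i$ generate the inverse image of $\fm_x$ on this blow-up over a neighborhood of $x$. In particular, they generate a reduction of $\fm_x$, and they generate $\cO_V(-\Sigma)$ over that neighborhood.

Their Koszul complex, twisted by $K_V+\lceil A\rceil-j\Sigma$, is therefore exact. Its terms are direct sums of the sheaves $\cO_V(K_V+\lceil A\rceil-(j-i)\Sigma)$ with $0\leq i\leq p$. These have no higher direct images by \ref{kv}, since $-\Sigma$ is $f$-nef and $j\geq p$. So the complex stays exact under $f_*$, and $\cJ_j=(y_1,\dots,y_p)\cJ_{j-1}$ at $x$. Iterating gives the assertion.
\end{proof}

\begin{lem}[Cutting down]\label{cut}
Let $C\subset Z$ be an irreducible curve such that $\cJ$ is trivial at the generic point $\eta$ of $C$. Let $M$ be an ample Cartier divisor on $X$, let $\sigma$ be a nonzero section of $\cO_Z(lM)$ with $l>0$, and put $G=\frac1l\operatorname{div}(f^*\sigma)$. Assume that $\{A\}+G$ has snc support, and define $\cJ_G\subset\cJ$ by
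$$
\cJ_G\otimes\cO_Z(D)=f_*\cO_V(K_V+\lceil A-G\rceil).
$$
Then the following hold.
\begin{itemize}
\item[(1)] $\cJ_G$ is a Nadel ideal for $D+M$ on $Z$.
\item[(2)] If $\cJ_G$ is not trivial at $\eta$, then there are a subvariety $Z'$ with $C\subset Z'\subsetneq Z$ and a Nadel ideal for $D+M$ on $Z'$ which is trivial at $\eta$.
\end{itemize}
\end{lem}

\begin{proof}
The ideal $\cJ_G$ is nonzero, since it agrees with $\cJ$ where $\sigma\neq0$. As $A-G+f^*M\equiv A$, we obtain (1).

We prove (2). Passing to a higher model changes neither $\cJ$ nor $\cJ_G$. So, by Kodaira's lemma, we may assume that there is a small effective $\mathbb R$-divisor $P$ such that $A-P$ is ample, $\lceil A-P\rceil=\lceil A\rceil$, and $\{A\}+G+P$ has snc support. For $0\leq c\leq1$, we put
$$
A_c=A-P-cG.
$$
Then $A_c+f^*M$ is ample. We increase the coefficients of $P$ along $\Supp G$ by small general amounts. Then, for each $c$, at most one component of $G$ has an integral coefficient in $A_c$.

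The sheaves $f_*\cO_V(K_V+\lceil A_c\rceil)\otimes\cO_Z(-D)$ form a decreasing family of ideals of $\cO_Z$. The ideal is trivial at $\eta$ for $c=0$, and it is contained in $\cJ_G$ for $c=1$. Since $\lceil A_c\rceil$ is a right-continuous step function of $c$, there is a smallest $c>0$ for which the ideal is not trivial at $\eta$. We fix this $c$ and call the ideal $\cI$. For $c'$ slightly smaller than $c$, we have $\lceil A_{c'}\rceil=\lceil A_c\rceil+E$ for a single component $E$ of $G$. The corresponding ideal $\cI'\supset\cI$ is trivial at $\eta$.

The coefficient of $E$ in $A_c$ is an integer. Hence $A_c|_E$ is defined up to linear equivalence and its fractional part has snc support. By adjunction and $R^1f_*\cO_V(K_V+\lceil A_c\rceil)=0$, we have
\begin{equation}\label{eq-quot}
(\cI'/\cI)\otimes\cO_Z(D)\simeq f_*\cO_E(K_E+\lceil A_c|_E\rceil).
\end{equation}
Put $Z'=f(E)$. It lies in the zero set of $\sigma$, and it contains $\eta$ because $(\cI'/\cI)_\eta\neq0$.

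By \eqref{eq-quot}, $\cI'/\cI$ is a torsion-free $\cO_{Z'}$-module. Its stalk at $\eta$ is the nonzero cyclic module $\cO_{Z,\eta}/\cI_\eta$. Therefore $\cI_\eta$ is the ideal of $Z'$ in $\cO_{Z,\eta}$. In particular, $\cI$ vanishes on $Z'$, and restriction defines a map $\cI'/\cI\to\cO_{Z'}$. This map is an isomorphism at $\eta$, so it is injective by torsion-freeness. Its image is trivial at $\eta$. By \eqref{eq-quot}, the image is a Nadel ideal for $D+M$, given by $E\to Z'$ and the ample divisor $(A_c+f^*M)|_E$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix an irreducible curve $C\ni x$ with generic point $\eta$. We put
$$
e=e_x(X),\qquad d=\frac{M\cdot C}{\mult_xC},\qquad t=\lfloor(n+2)d\rfloor+n.
$$
We have to show that $\lambda(M;x)\leq e\,(4(n+1)^2d)^n$. The proof has six steps.

\begin{step}\label{s1}
The morphism defined by $M$ is finite, so some section of $\cO_X(M)$ vanishes at $x$ but not on $C$. Hence $d\geq1$, and
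\begin{equation}\label{eq-t}
t\leq2(n+1)d.
\end{equation}
By \ref{strata}, $H^i(X,\cO_X(jM))=0$ for $i>0$ and $j\geq1$. Since $\cO_X(jM)$ is globally generated, the same vanishing holds for $\fm_x\otimes\cO_X(jM)$. Thus $\fm_x\otimes\cO_X((n+1)M)$ is $0$-regular with respect to $M$, and so it is globally generated.
\end{step}

\begin{step}\label{s2}
Consider the subvarieties $Z\supset C$ which carry a Nadel ideal for $(n+1-\dim Z)M$ that is trivial at $\eta$. Such subvarieties exist. Indeed, let $W$ be a stratum of smallest dimension containing $C$. Then $\cI_W$ is trivial at $\eta$. It is a Nadel ideal for $M$ by Lemma \ref{start}, hence also for $(n+1-\dim W)M$.

We choose such a $Z$ of smallest dimension $r\geq 1$, with its Nadel ideal $(\cJ,f,A)$. We may assume that $\fm_x\cO_V=\cO_V(-\Sigma)$ is invertible. We put $\mu=\mult_xZ$ and define $\cJ_j$ as in Lemma \ref{skoda}.
\end{step}

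\begin{step}\label{s3}
We claim that
\begin{equation}\label{eq-vol}
M^r\cdot Z\leq t^r\mu.
\end{equation}
Suppose not. For $l\gg0$, we have
$$
h^0(Z,\cO_Z(lM))\sim\frac{M^r\cdot Z}{r!}\,l^r,
\qquad
\ell(\cO_{Z,x}/\fm_x^{lt})\sim\frac{t^r\mu}{r!}\,l^r.
$$
So there is a nonzero section $\sigma$ of $\fm_x^{lt}\cO_Z(lM)$. After passing to a higher model, we define $G$ and $\cJ_G$ as in Lemma \ref{cut}. Then $G\geq t\Sigma$, and Lemma \ref{skoda} gives
$$
\cJ_G\subset\cJ_t\subset\fm_x^{t-r+1}.
$$

If $\cJ_G$ were not trivial at $\eta$, then Lemma \ref{cut} (2) would give $Z'\supset C$ of dimension $r'<r$ with a Nadel ideal for $(n+2-r)M$ that is trivial at $\eta$. Since $n+2-r\leq n+1-r'$, this contradicts the choice of $Z$. Hence $\cJ_G$ is trivial at $\eta$.

By Lemmas \ref{cut} (1) and \ref{gen}, $\cJ_G\otimes\cO_Z((n+2)M)$ is globally generated. So it has a section which does not vanish identically on $C$. This section lies in $\fm_x^{t-r+1}$. Restricting it to $C$, we obtain
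$$
(n+2)\,M\cdot C\geq(t-r+1)\mult_xC.
$$
This is impossible, because $t-r+1\geq\lfloor(n+2)d\rfloor+1>(n+2)d$. Thus \eqref{eq-vol} holds.
\end{step}

\begin{step}\label{s4}
We now take a curve section of $Z$. By Lemma \ref{gen}, there is a nonzero section
$$
s\in H^0(Z,\cJ\otimes\cO_Z((n+1)M)).
$$
Let $y_1,\dots,y_r$ be the restrictions to $Z$ of general sections of $\fm_x\otimes\cO_X((n+1)M)$. By Step \ref{s1} and Bertini's theorem, the common zero scheme of $y_1,\dots,y_{r-1}$ in $Z$ has pure dimension one, is generically reduced, and meets $\Sing Z\cup\{s=0\}$ in a finite set. Let $\Gamma$ be this curve with its reduced structure. When $r=1$, we have $\Gamma=Z$. In all cases,
$$
M\cdot\Gamma=(n+1)^{r-1}M^r\cdot Z.
$$

We trivialize $\cO_X(M)$ near $x$ and put $R=\cO_{\Gamma,x}$ and $y=y_r$. Both $s$ and $y$ are nonzerodivisors in $R$. Since $(y_1,\dots,y_r)$ is a reduction of $\fm_x\subset\cO_{Z,x}$, the associativity formula for multiplicities gives
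\begin{equation}\label{eq-y}
\ell(R/yR)=\mu.
\end{equation}
Put $u=(n+1)t$. By \eqref{eq-vol}, we have
\begin{equation}\label{eq-s}
\ell(R/sR)\leq(n+1)M\cdot\Gamma=(n+1)^rM^r\cdot Z\leq u^r\mu.
\end{equation}
\end{step}

\begin{step}\label{s5}
We claim that
\begin{equation}\label{eq-key}
(j-r+1-u^r)\,\mu\leq e\,j^n
\end{equation}
for every positive integer $j$.

Let $X'$ be an irreducible component of $X$ containing $Z$, and let $\mathfrak q$ be the integral closure of $\fm_x^j$ in $\cO_{X',x}$. Since $R$ is a quotient of $\cO_{X',x}$, Theorem \ref{colength} gives
\begin{equation}\label{eq-up}
\ell(R/\mathfrak qR)\leq\ell(\cO_{X',x}/\mathfrak q)\leq j^{\dim X'}\mult_xX'\leq e\,j^n.
\end{equation}

Let $h\in\mathfrak q$. Its pull-back to $V$ is integral over the invertible ideal $\cO_V(-j\Sigma)$, and so it belongs to that ideal. Therefore Lemma \ref{skoda} shows that
$$
s\,y^{r-1}h\in\cJ_{j+r-1}\subset(y_1,\dots,y_r)^j
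$$
in $\cO_{Z,x}$. Put $w=s\,y^{r-1}\in R$. Restricting to $\Gamma$, we obtain $w\,\mathfrak qR\subset y^jR$.

Since $y^j\in\mathfrak qR$, the module $\mathfrak qR/y^jR$ lies in the kernel of multiplication by $w$ on $R/y^jR$. This kernel has the same length as the cokernel $R/(y^j,w)$. By \eqref{eq-y} and \eqref{eq-s}, we get
$$
\ell(\mathfrak qR/y^jR)\leq\ell(R/wR)\leq(u^r+r-1)\mu.
$$
As $\ell(R/y^jR)=j\mu$, it follows that $\ell(R/\mathfrak qR)\geq(j-r+1-u^r)\mu$. Together with \eqref{eq-up}, this proves \eqref{eq-key}.
\end{step}

\begin{step}
We take $j=2u^r$ in \eqref{eq-key}. Since $u\geq2$, we have $r-1\leq u^r/2$. Hence
$$
\mu\leq2^{n+1}e\,u^{r(n-1)}.
$$
By \eqref{eq-vol} and $2t\leq u$, we obtain
$$
\lambda(M;x)\leq(M^r\cdot Z)^{1/r}\leq t\,\mu^{1/r}\leq2^{n+1}e\,t\,u^{n-1}\leq e\,(2u)^n.
$$
Finally, $2u\leq4(n+1)^2d$ by \eqref{eq-t}.
\end{step}
This is the required inequality for $C$. Taking the infimum over $C$ completes the proof.
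\end{proof}

\section{Proofs of the effective theorems}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm-sesh}]
Put $\omega=K_X+\Delta$. Then $M-\omega$ is ample. Since $m>n(n+1)/2$, Theorem \ref{free} shows that $\cO_X(M)$ is globally generated. By \ref{length}, $M-(m-2n)L$ is nef, and $m-2n\geq m/2$ because $(n+1)^2\geq4n$. So $M$ is ample and $\lambda(M;x)\geq m/2$. Now Theorem \ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Put $\mathfrak a=\prod_i\fm_{x_i}^{k_i}$. We call a coherent sheaf $\mathcal F$ on $X$ {\em good} if $H^1(X,\mathcal F(D))=0$ and the map $H^0(X,\mathcal F(D))\to\mathcal F(D)/\mathfrak a\mathcal F(D)$ is surjective. A diagram chase shows that an extension of good sheaves is good. By Lemma \ref{filt}, it is enough to prove that $\cI_W$ is good for each stratum $W$. This is clear if $W$ is a point, so we assume that $\dim W>0$.

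Put $a_i=k_i+n-1$ and choose $\theta$ with
$$
\sum_i\frac{a_i}{\varepsilon(N;x_i)}<\theta<1.
$$
Take $f:V\to W$ and $A\equiv\theta f^*N$ as in Lemma \ref{start}. Then $H^1(W,\cI_W(D))=0$ by \ref{kv}. We may discard the points $x_i\notin W$ and assume that each $\fm_{x_i}\cO_V=\cO_V(-\Sigma_i)$ is invertible.

The divisor $f^*N-\varepsilon(N;x_i)\Sigma_i$ is nef, because it is the pull-back of a nef divisor on the blow-up of $W$ at $x_i$. Since $f$ is birational, $f^*N$ is big. Hence $A-\sum a_i\Sigma_i$ is nef and big. Define $\cI'\subset\cI_W$ by
$$
\cI'(D)=f_*\cO_V\Bigl(K_V+\lceil A\rceil-\sum_ia_i\Sigma_i\Bigr).
$$
Then $H^1(W,\cI'(D))=0$ by \ref{kv}, and $\cI_W/\cI'$ is supported at the points $x_i$. So $H^0(W,\cI_W(D))$ maps onto $(\cI_W/\cI')(D)$. Lemma \ref{skoda}, applied at each $x_i$ with $n$ general elements, shows that $\cI'\subset\mathfrak a\cI_W$. Therefore $\cI_W$ is good.
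\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jet}]
Put $\omega=K_X+\Delta$ and write $D=(1+\delta)\omega+mL+P$ with $P$ nef. Note that $m\geq16(n+1)^3$. By \ref{length}, $D-(m-4n)L$ is nef. So $D$ is ample and $\lambda(D;x)\geq m/2$ for every $x$. Moreover,
$$
N:=D-\omega=\frac{\delta D+mL+P}{1+\delta}.
$$
Thus $N-\frac m2L$ and $N-\frac\delta2D$ are nef.

The first of these facts shows that $N$ is ample and, by Theorem \ref{free}, that $\cO_X(D)$ is globally generated. The second, together with Theorem \ref{thm-main} for $M=D$, gives
$$
\varepsilon(N;x)\geq\frac\delta2\,\varepsilon(D;x)
\geq\frac{\delta}{16(n+1)^2}\left(\frac m{e(X)}\right)^{1/n}
\geq(n+1)(k+1)
$$
for every $x$. If the $k_i$ are positive integers with $\sum k_i=k+1$, then $\sum(k_i+n-1)\leq n(k+1)$. Hence $D$ is $k$-jet ample by Theorem \ref{thm-crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-va}]
Put $D=I(K_X+\Delta)+mL$ and $m'=m-2n(I-2)$. Then
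$$
D-2(K_X+\Delta)-m'L=(I-2)(K_X+\Delta+2nL)
$$
is nef by \ref{length}. We apply Theorem \ref{thm-jet} with $\delta=1$ and $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-edim}]
It is enough to show that $e_x(X)\leq(n^2+n)^v$. We argue as in \cite{HW}, without aiming at a sharp bound. Let $\mathfrak b\subset\cO_{X,x}$ be generated by $n$ general elements of $\fm_x$. For each stratum $W\ni x$, we have $\fm_x^n\cI_W\subset\mathfrak b\cI_W$ at $x$. This is clear if $W$ is a point, and otherwise it follows from Lemmas \ref{start} and \ref{skoda}.

By Lemma \ref{filt}, $\cO_{X,x}/\mathfrak b$ then has a filtration of length $n+1$ whose quotients are killed by $\fm_x^n$. So $\fm_x^{n(n+1)}\subset\mathfrak b$. Since $X$ is equidimensional, $\mathfrak b$ is a parameter ideal on each component of $X$ through $x$. Therefore
$$
e_x(X)\leq\ell(\cO_{X,x}/\mathfrak b)\leq\ell(\cO_{X,x}/\fm_x^{n(n+1)})\leq(n^2+n)^v,
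$$
as required.
\end{proof}

\section{Examples}\label{sec6}

The following construction is a variant of Miranda's (see \cite[Section 5.2]{La}), in which we keep track of the canonical divisor.

\begin{proof}[Proof of Theorem \ref{thm-opt}]
Let $Y$ be the $n$-dimensional weighted projective space $\mathbb P(1,1,e,\dots,e)$ and put $H=\cO_Y(e)$. Then $Y$ is $\mathbb Q$-factorial and klt, and $-K_Y$ is ample. The divisor $H$ embeds $Y$ as the cone with vertex $\mathbb P^{n-2}$ over a rational normal curve of degree $e$. Let $x$ be a point of the vertex. Then $H^n=\mult_xY=e(Y)=e$.

Put $d=\lfloor(m/e)^{1/n}\rfloor\geq1$ and let $g_1,\dots,g_{n-1}$ be general sections of $\fm_x^d\otimes\cO_Y((d+1)H)$. This linear system is very ample on the blow-up of $Y$ at $x$. By Bertini's theorem, the $g_i$ cut out an irreducible curve $C$. Away from $x$, their intersection is transversal and lies in the smooth locus of $Y$. Computing on the blow-up, we get
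$$
H\cdot C=e(d+1)^{n-1},\qquad\mult_xC=e\,d^{n-1}.
$$
A general section $g$ of $\cO_Y((d+2)H)$ meets $C$ transversally in
$$
q=e(d+1)^{n-1}(d+2)
$$
points, all different from $x$. Let $\pi:X\to Y$ be the blow-up of these points, with exceptional divisor $E=E_1+\dots+E_q$. We keep the notation $x$ and $C$ on $X$.

The divisor $P=(d+2)\pi^*H-E$ is generated by $g$ and the sections in $g_i\cdot H^0(Y,\cO_Y(H))$, and $P\cdot C=0$. Every other irreducible curve $C'$ satisfies $P\cdot C'>0$. This is clear if $C'\subset E$. Otherwise, some $g_i$ does not vanish on $C'$, and the sections in $g_i\cdot H^0(Y,\cO_Y(H))$ define a non-constant map on $C'$.

Since $E_1\cdot C=1$, the divisor $E_1$ is relatively ample for the morphism defined by $P$. Hence $L=E_1+aP$ is ample for a large integer $a$, and $L\cdot C=1$.

We put $B=(n-1)E$. Then $B-K_X=-\pi^*K_Y$ is nef. As $m<e(d+1)^n<q$, we have
$$
(IB+mL)\cdot C=I(n-1)q+m<Inq.
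$$
Therefore
\begin{equation}\label{eq-ex}
\frac{(IB+mL)\cdot C}{\mult_xC}<In\left(1+\frac1d\right)^{n-1}(d+2)\leq3\cdot2^{n-1}nI\,d,
\end{equation}
which proves the first assertion.

Suppose that $D=2B+mL$ is $k$-jet ample. By Nakayama's lemma, the global sections of $\fm_x^k\otimes\cO_X(D)$ generate this sheaf at $x$. One of them does not vanish on $C$, and so $D\cdot C\geq k\mult_xC$. By \eqref{eq-ex}, we get $k<3\cdot2^nn\,(m/e)^{1/n}$. This proves the second assertion.
\end{proof}

\begin{rem}
As $m/e\to\infty$, the middle term of \eqref{eq-ex} for $I=1$ is asymptotic to $n(m/e)^{1/n}$. So the best constant in Theorem \ref{thm-sesh} lies between $1/(8(n+1)^2)$ and $n$. For $e=1$, the varieties constructed above are smooth.
\end{rem}

\end{document}
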